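\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,times,a4wide}

\newcommand\PHI{\boldsymbol\Phi}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\eul{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\one{\mathbf{1}}
\newcommand\Fix{\texttt{Fix}}
\newcommand\Probe{\texttt{Probe}}
\newcommand\whp{w.h.p.}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{Algo}[definition]{Algorithm}
\newcommand{\qed}{\hfill$\Box$\smallskip}
\newenvironment{proof}{\noindent\emph{Proof.}}{\qed}

\begin{document}
\title{\bf The Cost of Local Search on Random $k$-SAT}
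\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PHI$ be a random $k$-SAT formula with $n$ variables and $\rho2^kn/k$ clauses.
Coja-Oghlan's algorithm \Fix\ solves $\PHI$ in polynomial time if $\rho<(1-\eps_k)\ln k$.
We study the price that local search pays at higher densities, for algorithms that have unlimited computing power but send only $o(\ln n)$ bits through each literal occurrence.
Once $\rho>(1+\eps)\ln k$, such an algorithm needs $\exp(\Omega(\rho n/k))$ restarts, or $\Omega(\rho n/k)$ bits of advice.
Up to the satisfiability threshold the optimal number of restarts is
$\exp((\rho-\frac12\ln k\ln\rho+O(\ln k\ln\ln k))n/k)$, and a simple algorithm attains it.
Earlier lower bounds for general classes of algorithms began at $\rho\approx4.911\ln k$ and did not identify an exponent [Bresler and Huang, FOCS 2021].
\end{abstract}

\section{Introduction}

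\subsection{Random $k$-SAT beyond the reach of \Fix}

Let $\PHI$ be a formula with $m$ clauses of length $k$ over a set $V$ of $n$ variables.
We call the $km$ positions in the clauses \emph{slots}. Each slot holds an independent, uniformly random literal.
Throughout, $k$ is large and fixed, ``\whp'' means with probability tending to one as $n\to\infty$, and
$$m=\lfloor\rho\,2^kn/k\rfloor .$$
On this scale a random assignment is satisfying with probability about $\exp(-\rho n/k)$.
Satisfying assignments exist \whp\ up to $\rho\approx k\ln2$~\cite{AP}.
The algorithm \Fix\ of Coja-Oghlan~\cite{Fix} finds one in polynomial time for $\rho\le(1-\eps_k)\ln k$, where $\eps_k\to0$.
Near $\rho=\ln k$ the set of solutions shatters~\cite{ACO}, and it is argued in~\cite{Fix} that local search should not get past this point.

This prediction raises two questions. Does local search stop exactly at $\ln k$? And how much does it cost to go further?
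We address both for the following class of algorithms. Fix any function $R=R(n)=o(\ln n)$.

\begin{definition}\upshape
A (possibly randomized) algorithm is \emph{shallow} if it accesses $\PHI$ only as follows.
\begin{description}
\item[Start.] For each literal it receives a list of the slots holding that literal, in random order. It is not told to which clauses they belong.
\item[Rounds.] At most $R$ times, it writes one bit on every slot. It is then told, for every slot, the position of that slot in its clause and the $k$ bits written in that clause.
\end{description}
Finally it outputs an assignment. The bits and the output may be arbitrary functions of everything the algorithm has seen.
\end{definition}

One round reveals, for a given assignment, how many clauses each single flip would repair and how many it would break.
An iteration of Belief or Survey Propagation with $b$-bit messages takes $b$ rounds.
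Between rounds the algorithm may sort the variables, decimate, backtrack, or spend exponential time.
Some limit on $R$ is unavoidable, since $\lceil\log_2(2n)\rceil$ rounds reveal the whole formula.

Our first result says that immediately above the range of \Fix, a shallow algorithm improves on blind guessing by at most a constant factor in the exponent.

\begin{theorem}\label{Thm_sharp}
For every $\eps>0$ there are $c,k_0>0$ such that for $k\ge k_0$, $(1+\eps)\ln k\le\rho\le k$ and large $n$,
every shallow algorithm outputs a satisfying assignment of $\PHI$ with probability at most $\exp(-c\rho n/k)$.
\end{theorem}

The next two theorems determine the exponent up to an additive $O(k^{-1}\ln k\ln\ln k)$.

\begin{theorem}\label{Thm_lower}
For large $k$, $1\le\rho\le k$ and large $n$, every shallow algorithm outputs a satisfying assignment of $\PHI$ with probability at most
$$\exp\Big(-\frac nk\Big(\rho-\tfrac12\ln k\,\ln\rho-3\ln k\,\ln\ln k\Big)\Big).$$
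\end{theorem}

\begin{theorem}\label{Thm_upper}
For large $k$, $\rho\ge1$ and $m/n\le2^k\ln2-k$, the algorithm \Probe\ of Section~\ref{Sec_probe} finds a satisfying assignment of $\PHI$ \whp\ in time
$$\exp\Big(\frac nk\Big(\rho-\tfrac12\ln k\,\ln\rho+3\ln k\,\ln\ln k\Big)\Big).$$
It merely runs one-round shallow algorithms, chosen independently of $\PHI$, and checks their outputs.
\end{theorem}

Thus at the satisfiability threshold the optimal number of restarts is
$2^n\exp(-(\frac12+o_k(1))\,n\ln^2k/k)$.

Exponentially small probabilities allow for union bounds.
To state the consequences, recall that a \emph{local algorithm} gives the vertices and edges of the factor graph independent random labels, and computes each variable from its labelled neighborhood of some fixed radius.

\begin{corollary}\label{Cor_advice}
Write either of the bounds in Theorems~\ref{Thm_sharp} and~\ref{Thm_lower} as $\eul^{-En}$, and let $\delta>0$.
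\begin{enumerate}
\item Given $\eul^{(E-\delta)n}$ shallow algorithms chosen independently of $\PHI$, \whp\ all of them fail.
In particular, a shallow algorithm fails \whp\ even with $(E-\delta)n/\ln2$ bits of advice computed from $\PHI$ by any means.
\item A local algorithm with labels from a finite set succeeds with probability at most $\eul^{-En+o(n)}$, whatever its radius.
\end{enumerate}
\end{corollary}

The constant in front of $\ln k$ in Theorem~\ref{Thm_sharp} is the right one.
Indeed, the first phase of \Fix\ can be approximated by a local algorithm~\cite{BH}, and the other two phases change at most $nk^{-12}$ variables~\cite{Fix}.

These are lower bounds in a restricted model.
They do not apply to all polynomial time algorithms, and we do not claim that \Probe\ is the fastest algorithm outside the model.
For $\rho=O(\ln k\ln\ln k)$ we obtain the exponent only up to a constant factor.

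\subsection{A digression: stability and rare events}

The standard route to lower bounds for random search problems is the \emph{overlap gap property}~\cite{GS,RV,Wein}.
One changes the input in small steps. If the algorithm is stable, its output also moves in small steps, and so traces out a configuration of solutions that provably does not exist.

Informally, here is why this route is ill suited to exponential running times.
An algorithm with $\delta n$ bits of advice is not stable.
Fixing the advice restores stability, but the algorithm then succeeds only on a set of inputs of measure $2^{-\delta n}$.
Such a set may be an error-correcting code, with no two inputs close to each other.
Once the radius of the algorithm is large compared to $1/\delta$, the outputs on any two of these inputs may be unrelated.
We therefore never perturb the input. Instead we follow a single run and measure how much of its output is still undecided.

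\subsection{Related work}

Table~\ref{Table} lists the negative results closest to ours. The first four concern specific algorithms.
Bresler and Huang~\cite{BH} ruled out local algorithms and low degree polynomials for $\rho>4.911\ln k$, and conjectured that the constant can be lowered to~$1$.
Corollary~\ref{Cor_advice} reaches this constant for local algorithms with finite label sets that must output exact solutions. We make no claim about polynomials.
Huang and Sellke~\cite{HS} showed that at the densities of~\cite{BH} polynomials of degree $o(n)$ succeed with probability $o(1)$. They suggest that such obstructions should force exponential running time.
Our theorems confirm this for restarts of shallow algorithms.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Algorithms&Density $\rho>\cdots$&Conclusion&Ref.\\\hline
DPLL variants&$O(1)$&exponential time&\cite{ABM}\\\hline
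Belief Propagation decimation&$O(1)$&fails&\cite{BP}\\\hline
Survey Propagation decimation&$(1+\eps_k)\ln k$&fails&\cite{Het}\\\hline
Walksat&$O(\ln^2k)$&exponential time&\cite{CHH}\\\hline
Local algorithms&$4.911\ln k$&success $\exp(-\tilde\Omega(n^{1/3}))$&\cite{BH}\\\hline
Polynomials of degree $o(n)$&$4.911\ln k$&success $o(1)$&\cite{HS}\\\hline
Shallow algorithms&$(1+\eps)\ln k$&success $\exp(-\Omega(\rho n/k))$&here\\\hline
\end{tabular}
\caption{Lower bounds for random $k$-SAT}\label{Table}
\end{table}

On the positive side, Sch\"oning's local search~\cite{Sch} saves a factor $\exp(\Theta(n/k))$ over exhaustive search on every formula.
For random formulas Vyas and Williams~\cite{VW} raised the savings to $\exp(\Omega(n\ln k/k))$, and Lincoln and Yedidia~\cite{LY} to $\exp(\Omega(n\ln^2k/k))$.
Like the algorithm of~\cite{LY}, \Probe\ tries to guess a point at distance $\Theta(n\ln k/k)$ from a solution when $\rho$ is of order $k$.
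The new statements are the constant $\frac12$, the dependence on $\rho$, and above all the matching lower bound.

Several of our ingredients have precedents.
The access model is a sparse analogue of the general first order methods of Celentano, Montanari and Wu~\cite{CMW}, without the requirement that coordinates be processed separately.
Conditioning a configuration model on local types is standard; see Bordenave and Caputo~\cite{BC}.
Viewing the output as the endpoint of a martingale comes from the work on spin glasses of El Alaoui, Montanari and Sellke~\cite{AMS}.
Dividing the entropy of an early stage by a large factor resembles the branching argument of Huang and Sellke~\cite{HSbranch}.
The analysis of \Probe\ uses the planting argument of~\cite{ACO}.

\subsection{Techniques and outline}

We sort the variables into classes according to what they have seen so far.
Variables in the same class are interchangeable, so the formula remains random.
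The fraction of a class that ends up true is a martingale.
If we slow the run down, the uncertainty about the output decreases almost continuously.
We can therefore stop at any level of uncertainty we like and apply the first moment method from there.

We stop twice. At the first stop a typical clause has about $\ln k$ undecided variables.
This is enough to average out whatever the algorithm has achieved, while the rest of the run can be described by only $O(n\ln^2k/k)$ bits.
For Theorem~\ref{Thm_lower} the second stop comes when about $\frac12\ln\rho$ undecided variables per clause remain. Each of them is worth $\ln k$ in the exponent.

For Theorem~\ref{Thm_sharp} we stop much later.
A variable that is still to change its value must not be blocked by a clause that depends on it alone.
A typical variable is blocked about $\rho$ times, and $\eul^{-\rho}$ is much smaller than $1/k$.
The difficulty is that the algorithm may create unblocked variables on purpose.
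The key observation is that a variable with a small chance $P$ of being unblocked has a chance of about $P^{1-\zeta}$ of being \emph{nearly} unblocked.
So an algorithm that prepares enough candidates would create more nearly unblocked variables than can exist.

Section~\ref{Sec_process} sets up the process and derives the lower bounds from two propositions.
These are proved in Sections~\ref{Sec_moment}--\ref{Sec_block}. Section~\ref{Sec_probe} treats \Probe.

\section{Preliminaries and notation}

From now on $\lambda=\ln k$ and $1\le\rho\le k$, so that $m\le2^kn$.
We assume that $k$ is large and that $n$ is large in terms of $k$.
The symbol $o(\cdot)$ refers to $n\to\infty$, uniformly over all shallow algorithms. We identify true with $1$ and false with $0$.

\subsection{Entropy and tail bounds}

Entropies are in natural units, and $h$ is the binary entropy function. With $w=u(1-u)$ we have
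\begin{equation}\label{eqh}
h(u)\le u\ln(\eul/u)\qquad\mbox{and}\qquad h(u)\le w\ln(\eul^2/w).
\end{equation}
The second bound holds because $h(u)+w\ln w=-u^2\ln u-(1-u)^2\ln(1-u)\le2w$.

Let $Q$ be the empirical distribution of a word of length $N$ over an alphabet $A$.
At most $\eul^{NH(Q)}$ words have this empirical distribution, and $N$ independent samples from $Q$ have it with probability at least $(N+1)^{-|A|}$; see~\cite[Chapter~11]{CT}.

If $Y_1,\ldots,Y_m\ge0$ are independent and identically distributed, then $\eul^{-x}\le1-x+x^2/2$ gives
\begin{equation}\label{eqtail}
\pr\Big[\sum_iY_i<m\Erw Y_1-u\Big]\le\exp\Big(-\frac{u^2}{2m\Erw Y_1^2}\Big)\qquad(u>0).
\end{equation}
We also use the Chernoff and bounded differences inequalities~\cite[Chapter~2]{JLR}.

\subsection{Random $k$-SAT formulas}

A \emph{test} over an alphabet $A$ is a function $g:(A\times\{+,-\})^k\to[0,1]$.
For a \emph{labelling} $z:V\to A$ and a clause $a$, let $g(a,z)$ be the value of $g$ at the labels and signs found in the slots of $a$.
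For a family $Q=(Q_v)_{v\in V}$ of distributions on $A$, let $g(a,Q)$ be the mean of $g$ when each slot draws an independent label from the distribution of its variable.
We write $\bar g(z)$, $\bar g(Q)$ and $\overline{g^2}(Q)$ for the means of $g(a,z)$, $g(a,Q)$ and $g(a,Q)^2$ over a uniformly random clause $a$.

\begin{lemma}\label{Lemma_uniform}
Let $g$ be a test with $|A|\le k$. With probability at least $1-\eul^{-kn}$, every family $Q$ satisfies
$$\sum_{a\in\PHI}g(a,Q)\ge m\bar g(Q)-k^2\sqrt{nm\,\overline{g^2}(Q)}-2^{-k}n.$$
\end{lemma}
\begin{proof}
Round all probabilities in $Q$ down to multiples of $8^{-k}$ to get $Q'$, and define $g(a,Q')$ by the same multilinear formula.
Then $0\le g(a,Q)-g(a,Q')\le k^28^{-k}$, and $mk^28^{-k}\le2^{-k}n$.
For fixed $Q'$, apply~(\ref{eqtail}) with $u^2=k^4nm\,\overline{g^2}(Q')$. The failure probability is at most $\exp(-k^4n/2)$.
There are at most $(8^k+1)^{kn}\le\exp(3k^2n)$ choices of $Q'$.
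\end{proof}

\section{The exposure process}\label{Sec_process}

Fix a shallow algorithm. Let $K=k^2$ and split $V$ into parts $V_1,\ldots,V_K$ whose sizes differ by at most one.
An assignment is \emph{balanced} if it sets between one third and two thirds of each part to true.

Negate a uniformly random set of variables, run the algorithm on the resulting formula, and negate the same variables in the output.
This is a shallow algorithm with the same success probability. Its output is uniformly distributed and independent of whether it succeeds.
After fixing the random choices in the best way, we see that at the cost of a factor $2$ it suffices to bound the probability that a \emph{deterministic} shallow algorithm outputs a \emph{balanced} satisfying assignment.

We generate $\PHI$ as follows.
Each literal owns $\Delta$ numbered \emph{ports}. Each slot is attached to one of the $2n\Delta$ ports, independently and uniformly, and holds the literal that owns this port.
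The slots of a literal are listed by port number, with ties broken at random.
A clause is \emph{exceptional} if one of its slots shares its port with another slot, and \emph{ordinary} otherwise.
A port is \emph{closed} if an exceptional clause uses it, and \emph{open} otherwise.

The number of slots that land on a previously used port is dominated by a binomial variable with parameters $km$ and $km/(2n\Delta)$.
Each such slot accounts for at most two exceptional clauses.
So we can choose $\Delta=\Delta(k)$ such that
\begin{equation}\label{eqexc}
\pr[\mbox{there are more than $2^{-k}n$ exceptional clauses}]\le\eul^{-kn}.
\end{equation}

Each variable has a \emph{view}, which grows over time.
A \emph{pass} consists of $K$ time steps, and in its $j$th step only the variables of $V_j$ extend their views.
\begin{description}
\item[E0] At time $0$ the view of $v$ records the part containing $v$ and which of its ports are closed.
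\item[E1] In the first pass, $v$ records which of its open ports are occupied.
\item[E2] Each round of the algorithm takes two passes. In the first, $v$ records the bits written at its open ports. In the second, it records the answers returned at these ports.
\item[E3] In the last pass, $v$ records its value in the output.
\end{description}
Let $T$ be the final time. As $R=o(\ln n)$, there are only $n^{o(1)}$ possible views.

The \emph{classes} at time $t$ are the sets of variables with equal views.
The \emph{type} of an open port at time $t$ consists of the view of its variable, its sign and its number.
The type of a slot is the type of its port.
Let $\cF_t$ be generated by the exceptional clauses (with their ports and tie-breaking), the views of all variables at time $t$, and the types at time $t$ of all slots of ordinary clauses.
Then $(\cF_t)_{t}$ is a filtration.

The \emph{profile} of a run lists the number of variables with each final view.
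There are $\eul^{o(n)}$ profiles. By~(\ref{eqexc}) we need only consider those that come from a balanced output and at most $2^{-k}n$ exceptional clauses.
\emph{We fix one such profile for Sections~\ref{Sec_process}--\ref{Sec_block}.}
Let $\cN_t\in\cF_t$ be the event that the class sizes at time $t$ agree with it.
Let $\cS$ be the event that $\cN_T$ occurs and the output satisfies $\PHI$.
Up to the factor $\eul^{o(n)}$ and the error~(\ref{eqexc}), our task is to bound $\pr[\cS]$.

Draw a final view at random according to the profile. Let $W_t$ be its initial segment at time $t$, and let $X$ be the output bit it contains. Define
$$p_t=\pr[X=1\mid W_t],\qquad y_t=k\,\Erw[p_t(1-p_t)],\qquad\eta_t=k\,H(X\mid W_t).$$
We regard $p_t$ as a function of the class. The numbers $y_t,\eta_t$ depend only on the profile.
Both are non-increasing in $t$ and vanish at time $T$.
Since a step affects only one part, they change by at most $1/k$ per step.
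By~(\ref{eqh}) and Jensen's inequality,
\begin{equation}\label{eqeta}
\eta_t\le y_t\ln(\eul^2k/y_t)\le\lambda y_t\qquad\mbox{if }y_t\ge\eul^2 .
\end{equation}
At most a fraction $2k^32^{-k}$ of each part has a closed port, and the output is balanced. Hence $y_0\ge k/5$.
Let $s$ be the last time with $y_s\ge10\lambda$. Then~(\ref{eqeta}) gives
\begin{equation}\label{eqs}
\eta_s\le11\lambda^2 .
\end{equation}

The first of our two estimates is useful while many variables are undecided. It is proved in Section~\ref{Sec_soft}.

\begin{proposition}\label{Prop_soft}
For every $t\ge s$,
$$\pr[\cS]\le\exp\Big(\frac nk\Big(\eta_t-\rho+\lambda^3\rho\,\eul^{-2(1-1/\lambda)y_t}+14\Big)\Big).$$
\end{proposition}

The second covers the end of the run. It is proved in Section~\ref{Sec_block}.

\begin{proposition}\label{Prop_block}
For every $\eps\in(0,1]$ there are $\beta\in(0,1/4)$ and $c>0$ such that the following holds for large $k$ and $\rho\ge(1+\eps)\lambda$.
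If some $t\ge s$ satisfies $y_t\le2\ln\lambda$ and $\beta\rho-1\le\eta_t\le\beta\rho$, then $\pr[\cS]\le\exp(-c\rho n/k)$.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{Thm_sharp}.}
We may assume $\eps\le1$. Let $t\ge s$ be the first time with $\eta_t\le\beta\rho$.
If $y_t\ge2\ln\lambda$, then the bracket in Proposition~\ref{Prop_soft} is at most $\beta\rho-\rho+2\rho/\lambda+14\le-\rho/2$.
Otherwise $t>s$, so $\eta_t\ge\beta\rho-1/k$, and Proposition~\ref{Prop_block} applies.
\qed

\noindent\emph{Proof of Theorem~\ref{Thm_lower}.}
Let $y^*=\frac12\ln\rho+2\ln\lambda$, so that $\eul^2\le y^*\le\lambda$.
Let $t\ge s$ be the last time with $y_t\ge y^*$.
By~(\ref{eqeta}) we have $\eta_t\le\lambda y^*+1$. Moreover, $\lambda^3\rho\,\eul^{-2(1-1/\lambda)y_t}\le\eul^2/\lambda\le1$.
So the bracket in Proposition~\ref{Prop_soft} is at most $-\rho+\frac12\lambda\ln\rho+2\lambda\ln\lambda+16$.
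\qed

\noindent\emph{Proof of Corollary~\ref{Cor_advice}.}
The first part is the union bound.
For the second, let $d$ be the radius. Call a variable \emph{regular} if its neighborhood of radius $d$ is a tree with all degrees at most $\ln\ln n$.
A shallow algorithm can collect the labelled neighborhoods of all regular variables in $(\ln\ln n)^{O(1)}$ rounds.
We claim that for every fixed $\delta>0$, at most $\delta n$ variables are irregular with probability $1-\eul^{-kn}$.
Given this, the shallow algorithm can guess the at most $\delta n$ places where its output differs from that of the local algorithm. This costs a factor $\eul^{h(\delta)n}$, and we let $\delta\to0$.

To prove the claim, note that only $o(n)$ variables have degree above $\ln\ln n$.
The expected number of families of $j$ disjoint cycles of length at most $2d+1$ is at most $C^j/j!$, for some $C=C(k,d)$.
So with probability $1-\eul^{-2kn}$ a maximal such family has $o(n)$ members.
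Every irregular variable is then within bounded distance of a set of $o(n)$ variables.
Finally, for each $\delta_1>0$ there is $\delta_2>0$ such that, with probability $1-\eul^{-2kn}$, no $\delta_2n$ variables occupy more than $\delta_1n$ slots. This follows from the Chernoff bound and a union bound over $2^n$ sets.
Applying it a bounded number of times proves the claim.
\qed

\section{Conditional first moments}\label{Sec_moment}

It is convenient to attach each unoccupied open port to a \emph{dummy clause}, which has a single slot and is always satisfied.
Dummy clauses of the same type are numbered in random order.
The open ports then correspond bijectively to the slots of the ordinary and dummy clauses.

\begin{lemma}\label{Lemma_wiring}
Given $\cF_t$, the slots of each type are attached to the ports of that type by a uniformly random bijection. These bijections are independent.
\end{lemma}
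\begin{proof}
Given the exceptional clauses, the slots of the ordinary clauses are mapped to the open ports by a uniformly random injection.
So it suffices to take one injection, replace it by any other that gives every slot a port of the same type, and show that all views up to time $t$ are unchanged.
We use induction on the steps.

Suppose that a port has recorded whether it is occupied. Then all ports of its type were occupied, or none was. This remains so.
The written bits and the output depend only on earlier answers. These are unchanged at open ports by induction. At closed ports they are determined by the written bits and the exceptional clauses.

Finally, consider an answer recorded at a port of type $\tau$. This port is now attached to some slot of type $\tau$, in a clause $a$.
All bits of a round are recorded before any answer of that round. Hence the bits in $a$ are determined by the types of its slots, and are the same as before.
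The port previously attached to this slot had type $\tau$, so it recorded exactly the answer that is part of $\tau$. Our port therefore receives that same answer.
\end{proof}

The \emph{kernel} of a labelling $z$ at time $t$ is the family $Q$ in which $Q_v$ is the empirical distribution of $z$ on the class of $v$.
Its entropy is $H_t(z)=H(Q)=\frac1n\sum_vH(Q_v)$.
For alphabets of size at most $k$ there are $\eul^{o(n)}$ kernels.

\begin{lemma}\label{Lemma_first}
Let $Q$ be a kernel at time $t$ over an alphabet of size at most $k$.
For each ordinary or dummy clause $a$, let $F_a\ge0$ be a function of the labels in its slots. Both $Q$ and the $F_a$ may depend on $\cF_t$.
Let $F_a(Q)$ be the mean of $F_a$ when the slots draw independent labels from $Q$. Then
$$\Erw\Big[\sum_{z\text{ with kernel }Q}\ \prod_aF_a(z)\ \Big|\ \cF_t\Big]\le\eul^{nH(Q)+o(n)}\prod_aF_a(Q).$$
\end{lemma}
\begin{proof}
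There are at most $\eul^{nH(Q)}$ labellings with kernel $Q$. Fix one.
Every variable of a class has exactly one port of each open type belonging to this class.
By Lemma~\ref{Lemma_wiring}, the labels in the slots of such a type are a uniformly random arrangement of the labels of the class, independently for different types.
This is the law of independent draws from $Q$, conditioned on an event of probability at least $(n+1)^{-k}$ per type. There are $n^{o(1)}$ types.
\end{proof}

The next lemma says that from time $s$ on, the formula behaves like a fresh random formula.
Let $A$ be an alphabet with $|A|\le k$ in which every letter has a \emph{value} in $[0,1]$.
Under a labelling, a slot whose variable has value $b$ gets the \emph{falsity} $\phi=1-b$ if its literal is positive, and $\phi=b$ if it is negative.
A test $G$ is \emph{dominated} if $G\le\sum_{j=1}^k\prod_{l\ne j}\phi_l$.
A labelling is \emph{spread} if
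$$\frac kn\sum_v\bar b_v(1-\bar b_v)\ge9\lambda,$$
where $\bar b_v$ is the average value on the class of $v$ at time $s$.

\begin{lemma}\label{Lemma_fresh}
Let $G$ be a dominated test, let $0<\theta\le k$, and put $g=1-\eul^{-\theta G}$. Define
$$M=\max_{z\text{ spread}}\exp\Big(m\bar g(z)-nH_s(z)-\theta\sum_{a\text{ ordinary}}G(a,z)\Big),$$
with $M=0$ if no labelling is spread.
There is an event $\cQ\in\cF_s$ with $\pr[\cQ]\ge1-2\eul^{-kn}$ and $\Erw[\one_\cQ M]\le\exp(n/k^3)$.
\end{lemma}
\begin{proof}
Let $Q$ be the kernel at time $s$ of a spread labelling, and let $\bar\phi_l$ be the mean falsity of slot $l$ under $Q$.
Then $g(a,Q)\le\theta\sum_j\prod_{l\ne j}\bar\phi_l$.
For a uniformly random literal, the mean of $\bar\phi_l^2$ is at most $\frac12(1-18\lambda/k)$. By the Cauchy--Schwarz inequality,
$$m\,\overline{g^2}(Q)\le m\theta^2k^22^{1-k}(1-18\lambda/k)^{k-1}\le2k^{-13}n .$$
Let $\cQ$ be the event that for all such kernels
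$$\sum_{a\text{ ordinary}}g(a,Q)\ge m\bar g(Q)-2k^{-4}n.$$
This event belongs to $\cF_s$. By Lemma~\ref{Lemma_uniform} and~(\ref{eqexc}), it fails with probability at most $2\eul^{-kn}$.

Every labelling $z$ with kernel $Q$ has $\bar g(z)=\bar g(Q)$.
Apply Lemma~\ref{Lemma_first} with $F_a=\eul^{-\theta G}$ for ordinary clauses and $F_a=1$ for dummy clauses.
For ordinary $a$ we have $F_a(Q)=1-g(a,Q)\le\eul^{-g(a,Q)}$.
So on $\cQ$, the labellings with kernel $Q$ contribute at most $\exp(2k^{-4}n+o(n))$ to $\Erw[M\mid\cF_s]$. Now sum over $Q$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_soft}}\label{Sec_soft}

Suppose that $\cN_t$ occurs.
For an ordinary clause $a$, let $\Pi_a$ be the probability that $a$ is violated if each slot independently sets its variable to true with probability $p_t$.
Let $\Pi=\sum_a\Pi_a$.
On $\cS$ the output has the kernel given by $p_t$, whose entropy is $\eta_t/k$.
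Lemma~\ref{Lemma_first}, with $F_a$ the indicator that $a$ is satisfied, yields
\begin{equation}\label{eqsuffix}
\pr[\cS\mid\cF_t]\le\one_{\cN_t}\exp\big(n\eta_t/k-\Pi+o(n)\big).
\end{equation}

To bound $\Pi$ from below, we approximate $p_t$ by a labelling of small entropy.
Let $L=\lceil\lambda\rceil$ and $\theta=\lambda^3$. Let $A=\{0,1/L,\ldots,1\}$, where each letter is its own value.
The test $G=\prod_l\phi_l$ is dominated. Let $g$, $M$ and $\cQ$ be as in Lemma~\ref{Lemma_fresh}, and put
$$\Lambda=\rho-\tfrac12\theta\rho\,\eul^{-2(1-1/L)y_t}.$$
Let $\mathcal R$ be the event that at most $n/\ln\ln n$ clauses contain a variable twice.
Each clause does so independently with probability at most $k^2/n$. Hence $\pr[\mathcal R]\ge1-\eul^{-3n}$ for large $n$.

\begin{lemma}\label{Lemma_sample}
On $\cN_t\cap\mathcal R$ there is a spread labelling $z$ such that
$$\sum_{a\text{ ordinary}}G(a,z)\le\Pi+o(n),\qquad H_s(z)\le L\eta_s/k+o(1),\qquad m\bar g(z)\ge\theta\Lambda n/k-o(n).$$
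\end{lemma}
\begin{proof}
Independently for each $v$, let $z_v$ be the average of $L$ independent bits whose mean is $p_t$ at the class of $v$.
If $a$ has distinct variables, then $G(a,z)$ has mean $\Pi_a$. So the sum in the lemma has mean at most $\Pi+o(n)$.

Let $B$ be the average of $L$ bits that, given $W_t$, are independent with mean $p_t$.
Classes at time $s$ with fewer than $\sqrt n$ members contain $o(n)$ variables in total.
By the Chernoff bound, \whp\ in all other classes the empirical distribution of $z$ is within $o(1)$ of the law of $B$ given $W_s$.
Condition on this event. Since the sum is $O(n)$, its mean changes by $o(n)$. So we can pick an outcome $z$ that satisfies the first inequality.

Each of the $L$ bits has the same joint law with $W_s$ as $X$.
Therefore $\Erw[B\mid W_s]=p_s$, so $z$ is spread, and $H(B\mid W_s)\le L\eta_s/k$.
Finally, $\Erw[B(1-B)]=(1-1/L)y_t/k$. So in a uniformly random clause, up to $o(1)$, each falsity has mean $\frac12$ and second moment $\frac12(1-2(1-1/L)y_t/k)$.
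The third inequality now follows from $g\ge\theta G-\theta^2G^2/2$.
\end{proof}

Lemma~\ref{Lemma_sample} shows that on $\cN_t\cap\mathcal R$,
$$\eul^{-\theta\Pi}\le M\exp\big((L\eta_s-\theta\Lambda)n/k+o(n)\big).$$
Take $\theta$th roots and expectations. Jensen's inequality and Lemma~\ref{Lemma_fresh} give
$$\Erw\big[\one_{\cN_t\cap\mathcal R\cap\cQ}\,\eul^{-\Pi}\big]\le\exp\Big(\frac nk\Big(\frac{L\eta_s}\theta-\Lambda+k^{-2}\Big)+o(n)\Big).$$
By~(\ref{eqs}) we have $L\eta_s/\theta\le12$.
Since $\cQ\in\cF_t$ and $\eta_t\le k$, (\ref{eqsuffix}) now yields
$$\pr[\cS]\le2\eul^{-kn}+\eul^{-2n+o(n)}+\exp\big((\eta_t-\Lambda+13)n/k\big).$$
The last term is at least $\eul^{-n}$, so it dominates. As $L\ge\lambda$, the proposition follows.
\qed

\section{Proof of Proposition~\ref{Prop_block}}\label{Sec_block}

\subsection{Outline}

We use the constants
$$\sigma=\frac\eps{10},\qquad\theta=\ln\frac{10}\eps,\qquad\xi=\frac\eps{10\,\theta},\qquad\zeta=\eul^{-3/\xi},\qquad\beta=\frac{\sigma\xi}6,$$
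and we put $J=\xi\rho$. Let $t$ be as in the proposition, and suppose that $\cN_t$ occurs.

The \emph{default} of a variable $v$ is the more likely value under $p_t$, with ties broken in a fixed way. Let $q_v=\min\{p_t,1-p_t\}$ at the class of $v$.
Call $v$ \emph{diffuse} if $0<q_v\le\lambda^{-3}$.
The \emph{mass} of a set of variables is $\frac kn\sum q_v$, summed over the set. Each class has mass at most $1/k$.
We choose a union $S$ of diffuse classes, depending only on the profile, as follows.
\begin{description}
\item[Case 1.] If the diffuse variables have total mass at most $\sigma$, let $S$ consist of all of them.
\item[Case 2.] Otherwise let $S$ have mass between $\sigma-1/k$ and $\sigma$.
\end{description}

A \emph{default port} is an open port of a variable in $S$ whose literal is true under the default. A \emph{default slot} is a slot attached to such a port.
For an assignment $x$, let $D(x)$ be the set of variables in $S$ at which $x$ differs from the default.
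A default slot of an ordinary clause is \emph{blocked} under $x$ if each of the other $k-1$ slots is false under $x$ and has its variable outside $D(x)$.
Let $N_v(x)$ be the number of blocked slots of $v$.
If $x$ is satisfying, then $N_v(x)=0$ for all $v\in D(x)$.
A default slot is either true under $x$ or has its variable in $D(x)$. So a clause with two or more default slots has no blocked slot.

For a default slot $j$ of a clause $a$, let $\pi_{a,j}$ be the probability that it is blocked when the other slots draw independent values according to $p_t$. For dummy clauses let $\pi_{a,j}=0$.
For a type $\tau$ of default ports, let $\pi_\tau$ be the average of $\pi_{a,j}$ over all slots of type $\tau$. Define
$$P_v=\prod_\tau(1-\pi_\tau)\quad(v\in S),\qquad\qquad\Sigma=\frac kn\sum_{v\in S}q_v\ln\frac1{P_v},$$
where the product runs over the types of the default ports of $v$.
These quantities are $\cF_t$-measurable. One should think of $P_v$ as the chance that $v$ is unblocked.

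The first lemma says that the remaining entropy $\eta_t$ has to pay for $\Sigma$.

\begin{lemma}\label{Lemma_pay}
On $\cN_t$ we have $\pr[\cS\mid\cF_t]\le\exp\big((\eta_t-\Sigma)n/k+o(n)\big)$.
\end{lemma}

The second says that few variables are nearly unblocked.
For $v\in S$, let $\tilde N_v$ be a sum of independent Bernoulli variables with means $\pi_\tau$, one for each default port of $v$. Thus $\pr[\tilde N_v=0]=P_v$.

\begin{lemma}\label{Lemma_few}
There is an event $\mathcal G\in\cF_t$ with $\pr[\cN_t\setminus\mathcal G]\le\exp(-\rho n/k)$, on which
$$\sum_{v\in S}\pr[\tilde N_v\le J]\le\lambda^2n/k+o(n).$$
\end{lemma}

We prove the lemmas in Sections~\ref{Sec_pay} and~\ref{Sec_few}.

\medskip\noindent\emph{Proof of Proposition~\ref{Prop_block}.}
We show that on $\cN_t\cap\mathcal G$,
\begin{equation}\label{eqgoal}
\Sigma-\eta_t\ge\zeta\beta\rho/2 .
\end{equation}
Together with the two lemmas, this gives the proposition with $c=\zeta\beta/3$.

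\emph{Case 1.}
Since $1-(1-\zeta)\pi\ge(1-\pi)^{1-\zeta}$ for $\pi\in[0,1]$, we have
$$P_v^{1-\zeta}\le\Erw\big[\zeta^{\tilde N_v}\big]\le\pr[\tilde N_v\le J]+\zeta^J .$$
As $\zeta^J=\eul^{-3\rho}\le k^{-3}$, Lemma~\ref{Lemma_few} yields $\sum_{v\in S}P_v^{1-\zeta}\le2\lambda^2n/k$.
Apply the inequality $q\ln(q/u)\ge-u$ with $q=q_v$ and $u=\lambda^{-2}P_v^{1-\zeta}$, and sum over $S$. We obtain
\begin{equation}\label{eqamp}
(1-\zeta)\Sigma\ge\frac kn\sum_{v\in S}q_v\ln\frac1{q_v}-2\sigma\ln\lambda-2 .
\end{equation}
Next we compare the sum on the right with $\eta_t=\frac kn\sum_vh(q_v)$.
By~(\ref{eqh}), the variables with $q_v>\lambda^{-3}$ contribute at most $y_t\ln(2\eul^2\lambda^3)=O(\ln^2\lambda)$ to $\eta_t$.
For $v\in S$ we have $h(q_v)\le q_v\ln(1/q_v)+q_v$.
So~(\ref{eqamp}) gives $(1-\zeta)\Sigma\ge\eta_t-O(\ln^2\lambda)$.
Since $\eta_t\ge\beta\rho-1$ and $\rho\ge\lambda$, (\ref{eqgoal}) follows for large $k$.

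\emph{Case 2.}
We have $\Erw\tilde N_v=\sum_\tau\pi_\tau\le\ln(1/P_v)$.
So if $\ln(1/P_v)\le J/2$, then $\pr[\tilde N_v\le J]\ge1/2$ by Markov's inequality.
By Lemma~\ref{Lemma_few} there are at most $3\lambda^2n/k$ such variables. They are diffuse, so their mass is at most $3/\lambda$. Therefore
$$\Sigma\ge\Big(\sigma-\frac1k-\frac3\lambda\Big)\frac J2\ge\frac{\sigma\xi\rho}3=2\beta\rho .$$
As $\eta_t\le\beta\rho$, (\ref{eqgoal}) follows again.
\qed

\subsection{Proof of Lemma~\ref{Lemma_pay}}\label{Sec_pay}

For each type $\tau$ of default ports, let $n_\tau$ be the size of its class and $q_\tau$ the common value of $q_v$ there. Let $\mu_\tau\ge0$ be a parameter.
For a default slot $j$ we write $q_j,\mu_j$ for the numbers attached to its type.
For an ordinary or dummy clause $a$, define
$$F_a(x)=\one[x\mbox{ satisfies }a]\cdot\exp\Big(\sum_j\mu_j\,\one[\mbox{the variable in slot $j$ lies in }D(x)]\Big),$$
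where $j$ runs over the default slots of $a$.

Let $Q$ be the kernel given by $p_t$.
If $x$ has kernel $Q$, then exactly $q_\tau n_\tau$ slots of type $\tau$ have their variable in $D(x)$.
Hence on $\cS$ the output satisfies $\prod_aF_a(x)=\exp(\sum_\tau\mu_\tau q_\tau n_\tau)$. Lemma~\ref{Lemma_first} gives
\begin{equation}\label{eqpay}
\pr[\cS\mid\cF_t]\le\exp\Big(\frac{n\eta_t}k-\sum_\tau\mu_\tau q_\tau n_\tau+o(n)\Big)\prod_aF_a(Q).
\end{equation}
We claim that
$$F_a(Q)\le\prod_j\big(1-q_j+q_j\eul^{\mu_j}(1-\pi_{a,j})\big).$$
If $a$ has exactly one default slot, this holds because $a$ is violated whenever that slot is blocked and its variable lies in $D(x)$.
Otherwise all $\pi_{a,j}$ vanish, and it suffices to drop the indicator from $F_a$.
Using $1+u\le\eul^u$ and summing over the slots of each type, we get
$$\prod_aF_a(Q)\le\exp\Big(\sum_\tau q_\tau n_\tau\big(\eul^{\mu_\tau}(1-\pi_\tau)-1\big)\Big).$$
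Choose $\mu_\tau=-\ln(1-\pi_\tau)$. Then the right hand side equals $1$, while $\sum_\tau\mu_\tau q_\tau n_\tau=\Sigma n/k$. So~(\ref{eqpay}) is the assertion.
If some $\pi_\tau$ equals $1$, let the corresponding $\mu_\tau$ tend to infinity instead.
\qed

\subsection{Proof of Lemma~\ref{Lemma_few}}\label{Sec_few}

Let $\cB$ be the event that $\cN_t$ occurs and that some assignment $x$, whose kernel at time $t$ is given by $p_t$, has $N_v(x)\le J$ for at least $\lambda^2n/k$ variables $v\in S$.
We first show that $\cB$ is unlikely.

Suppose that $x$ witnesses $\cB$. Let $C\subset S$ be a set of $\lceil\lambda^2n/k\rceil$ variables with $N_v(x)\le J$. Consider the labelling
$$z_v=\big(x_v,\ \one[v\in D(x)],\ \one[v\in C]\big),$$
where the value of a letter is its first coordinate.
The label of a variable in $C$ determines its default.
Let $G$ be the indicator of the following property of a clause: some slot holds the default-true literal of a variable in $C$, and every other slot is false under $x$ and has its variable outside $D(x)$.
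This is a fixed dominated test over an alphabet with eight letters. Let $g$, $M$ and $\cQ$ be as in Lemma~\ref{Lemma_fresh}.

Since $t\ge s$, the averages of $x$ over the classes at time $s$ are given by $p_s$. So $z$ is spread.
The choice of $C$ gives
\begin{equation}\label{eqB1}
\sum_{a\text{ ordinary}}G(a,z)\le J|C| .
\end{equation}
We have $|D(x)|\le\sigma n/k$. By~(\ref{eqh}) and~(\ref{eqs}),
\begin{equation}\label{eqB2}
nH_s(z)\le\frac{n\eta_s}k+nh\Big(\frac\sigma k\Big)+nh\Big(\frac{|C|}n\Big)\le\frac{12\lambda^2n}k+\lambda|C|\le(\lambda+12)|C| .
\end{equation}
At most one slot of a clause can play the distinguished role in $G$. Hence
\begin{equation}\label{eqB3}
m\bar g(z)=(1-\eul^{-\theta})\,mk\,\frac{|C|}{2n}\Big(\frac{1-|D(x)|/n}2\Big)^{k-1}\ge\Big(1-\frac\eps{10}\Big)^2\rho|C|-o(n).
\end{equation}
Now $\theta J=\eps\rho/10$ and $\lambda\le\rho/(1+\eps)\le(1-\eps/2)\rho$.
Thus~(\ref{eqB1})--(\ref{eqB3}) show that on $\cB$, for large $k$,
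$$\ln M\ge|C|\Big(\frac{\eps\rho}5-12\Big)-o(n)\ge\frac{\eps\rho\lambda^2n}{6k}.$$
By Lemma~\ref{Lemma_fresh} and Markov's inequality, $\pr[\cB\cap\cQ]\le\exp(-2\rho n/k)$.

Let $\mathcal G$ be the event that $\cN_t$ and $\cQ$ occur and that $\pr[\cB\mid\cF_t]\le1/n$. Then
$$\pr[\cN_t\setminus\mathcal G]\le2\eul^{-kn}+n\exp(-2\rho n/k)\le\exp(-\rho n/k).$$
Condition on $\cF_t$ and suppose that $\mathcal G$ occurs. Fix one assignment $x$ whose kernel is given by $p_t$. By the definition of $\cB$,
\begin{equation}\label{eqB4}
\sum_{v\in S}\pr[N_v(x)\le J\mid\cF_t]\le\lambda^2n/k+1 .
\end{equation}

It remains to replace $N_v(x)$ by $\tilde N_v$.
Given $v\in S$, first expose the slots attached to its default ports. These ports have distinct types. So by Lemma~\ref{Lemma_wiring} the slots are independent, and uniform within their types.
Then expose the ports attached to the other slots of the same clauses. This amounts to at most $k\Delta$ draws without replacement.

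Call a type \emph{small} if it has fewer than $\sqrt n$ ports.
Suppose that the exposed clauses are distinct and that none of their slots has a small type.
Then the draws can be coupled with independent draws, up to an error probability $O(n^{-1/2})$.
With independent draws, the port of type $\tau$ is blocked with probability $\pi_\tau$, independently of the other ports of $v$.

Only $n^{1/2+o(1)}$ ports have a small type, so only $n^{1/2+o(1)}$ variables share a clause with one of them.
Two ports of $v$ whose types are not small land in the same clause with probability at most $k/\sqrt n$.
Hence the total variation distances between $N_v(x)$ and $\tilde N_v$ sum to $o(n)$ over $v\in S$. The lemma now follows from~(\ref{eqB4}).
\qed

\section{Proof of Theorem~\ref{Thm_upper}}\label{Sec_probe}

Suppose that a random assignment happens to differ from a solution in $yn/k$ variables.
The wrong variables then occur in noticeably more violated clauses than the others, as long as $\rho\,\eul^{-2y}\gg\lambda$. So one round identifies almost all of them.
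For $\rho\ge\lambda^2$ we put
$$y=\tfrac12\ln(\rho/\lambda)-3,\qquad d=\lfloor yn/k\rfloor,\qquad\rho'=\frac\rho{1-2^{-k}},\qquad\omega=(1-y/k)^{k-1}.$$
Then $1\le y\le\lambda/2$ and $\omega\ge\eul^{-y}/2$.

\begin{Algo}\upshape\Probe$(\Phi)$\\
Repeat the following steps $\big\lceil\exp\big(\frac nk(\rho-\frac12\lambda\ln\rho+2\lambda\ln\lambda)\big)\big\rceil$ times.
\begin{enumerate}
\item Choose an assignment $z$ uniformly at random.
\item If $\rho<\lambda^2$, let $z'=z$. Otherwise obtain $z'$ from $z$ by flipping every variable that has at least $\rho'(1-\omega/2)$ slots in clauses violated by $z$.
\item If some assignment within Hamming distance $n/k$ of $z'$ satisfies $\Phi$, output it and stop.
\end{enumerate}
\end{Algo}

The ball in Step~3 has size $b\le\exp((\lambda+1)n/k)$, so the running time is as claimed.
Each choice of $z$ and of a set of flips in Step~3 defines a one-round shallow algorithm.
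To prove that \Probe\ succeeds, we first need a lower bound on the number $Z$ of solutions.

\begin{lemma}\label{Lemma_count}
W.h.p.\ $Z\ge\frac13\,2^n\exp(-\rho n/k-k2^{-k}n)$.
\end{lemma}
\begin{proof}
Achlioptas and Peres~\cite{AP} proved that $\PHI$ is satisfiable \whp\ at densities below $2^k\ln2-(k+1)\frac{\ln2}2-1-o_k(1)$.
So if we extend $\PHI$ by random clauses to $m'=\lfloor(2^k\ln2-k)n\rfloor$ clauses, the result is satisfiable \whp\
Hence \whp\ its conditional probability of being satisfiable, given $\PHI$, is at least $1/2$.
This conditional probability is at most $Z\exp(-(m'-m)2^{-k})$.
\end{proof}

If $\rho<\lambda^2$, then \whp\ a single repetition succeeds with probability at least $Z2^{-n}\ge\exp(-(\rho+1)n/k)$.
This suffices, because $\frac12\ln\rho\le\ln\lambda$. From now on let $\rho\ge\lambda^2$.

\begin{lemma}\label{Lemma_decode}
Let $x,z$ be assignments at distance $d$. Given that $x$ satisfies $\PHI$, the assignment $z'$ is within distance $n/k$ of $x$ with probability at least $1-\exp(-n/k^7)$.
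\end{lemma}
\begin{proof}
Under the conditioning, the clauses are independent and uniform among those that $x$ satisfies.
A clause violated by $z$ is satisfied by $x$ if and only if it contains a variable on which $x$ and $z$ differ.
So the number of slots of $v$ in clauses violated by $z$ is asymptotically Poisson. Its mean is $\rho'$ if $x_v\ne z_v$, and $\rho'(1-\omega)$ otherwise.
By the Chernoff bound,
$$\pr[z'_v\ne x_v]\le\exp(-\rho'\omega^2/12)+o(1)\le\exp(-\rho\,\eul^{-2y}/48)+o(1)\le k^{-8}.$$
Thus the distance $Y$ between $z'$ and $x$ has mean at most $n/k^8$.

Let $U$ be the number of clauses violated by $z$. It is binomial with mean at most $n$, so $|U-\Erw U|\le n/k^3$ with probability at least $1-2\exp(-n/(3k^6))$.
Given $U$, these clauses are independent and identically distributed, and they determine $Y$.
Adding, deleting or changing one of them changes $Y$ by at most $2k$. Hence
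$$|\Erw[Y\mid U]-\Erw Y|\le2k\big(|U-\Erw U|+\sqrt n\big).$$
So for the typical values of $U$ we have $U\le2n$ and $\Erw[Y\mid U]\le n/(2k)$.
The bounded differences inequality then gives $\pr[Y>n/k\mid U]\le\exp(-n/(16k^4))$.
\end{proof}

Consider the $Z\binom nd$ pairs $(x,z)$ in which $x$ is a solution and $z$ is at distance $d$ from $x$.
Call such a pair \emph{good} if $z'$ is within distance $n/k$ of $x$.
By Lemma~\ref{Lemma_decode}, the expected number of pairs that are not good is at most
$$2^n\binom nd\exp\big(-\rho n/k-n/k^7+o(n)\big).$$
Since $k2^{-k}$ is much smaller than $k^{-7}$, Markov's inequality and Lemma~\ref{Lemma_count} show that \whp\ at least half of all pairs are good.
Each $z$ belongs to at most $b$ good pairs.
So \whp\ a single repetition succeeds with probability at least
$$\frac{Z\binom nd}{2^{n+1}b}\ge\exp\Big(-\frac nk\Big(\rho-y\ln\frac ky+\lambda+2\Big)\Big)\ge\exp\Big(-\frac nk\Big(\rho-\tfrac12\lambda\ln\rho+\lambda\ln\lambda+5\lambda\Big)\Big).$$
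The number of repetitions exceeds the reciprocal of this bound by a factor $\eul^{\Omega(n)}$. Hence \Probe\ succeeds \whp
\qed

\end{document}
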